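\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Hodge integrals and free Lie conformal algebras]
{Hodge integrals, symmetric groups, and free Lie conformal algebras in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

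\begin{abstract}
We show that the Mari\~no-Vafa formula at a positive integral framing $N$ is the denominator identity
of the Lie algebra freely generated by fields on the plane that are mutually local of order $N$.
We prove that this Lie algebra is Koszul and compute its homology.
Hodge integrals then determine the free Lie conformal algebras of constant locality in dimension two.
In particular we obtain for them a closed Witt formula, with $n^3$ in the place of $n$.
Hurwitz numbers appear in the limit of large $N$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find a Lie algebra whose denominator identity is the Mari\~no-Vafa formula,
and we use the formula to determine the structure of that Lie algebra.

The formula was conjectured in \cite{Mar-Vaf} and proved in \cite{LLZ, Oko-Pan}.
It evaluates the Hodge integrals
\begin{equation} \label{eqn:I}
I_{g,\mu}(\tau) = \int_{\Mbar_{g, l(\mu)}}
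\frac{\Lambda^{\vee}_g(1)\Lambda^{\vee}_g(-\tau-1)\Lambda_g^{\vee}(\tau)}
{\prod_{i=1}^{l(\mu)} (1 - \mu_i\psi_i)},
\qquad \Lambda_g^{\vee}(u) = \sum_{i=0}^g (-1)^i\lambda_i u^{g-i},
\end{equation}
by the logarithm of a sum over the characters of the symmetric groups.
Zhou \cite{Zho}, who supplied the combinatorial half of the proof in \cite{LLZ},
regarded such formulas as a route from the moduli of curves to symmetric functions and Lie algebras.
There is a classical model for such a connection.
In the Macdonald identities one side lists the graded pieces of a Lie algebra,
and the other side lists its homology \cite{Gar-Lep}.
Harvey and Moore \cite{Har-Moo} proposed to read product formulas in string theory in this way.

The Lie algebra that does this for (\ref{eqn:I}) has a short presentation.
Let $A = \bC[x,y]$, and let $I \subset A \otimes A$ be the ideal of the diagonal.
Given a vector space $U$ and an integer $N \geq 1$,
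let $L$ be the Lie algebra generated by $U \otimes A$ with the relations
\begin{equation} \label{eqn:Locality}
\sum_k [u \otimes f_k, v \otimes g_k] = 0
\qquad \text{for } u, v \in U \text{ and } \sum_k f_k \otimes g_k \in I^N.
\end{equation}
They say that the fields $u$ and $v$ are local of order $N$.
The span of the brackets of $n$ generators has the form
$$L_n = A \otimes W_n(U), \qquad W_n(U) = W(n) \otimes_{S_n} U^{\otimes n},$$
where $W(n)$ is a finite dimensional representation of $S_n \times GL_2$.
The space $W_n(U)$ freely generates, over $\bC[\partial_1, \partial_2]$,
the corresponding part of the free Lie conformal algebra in dimension two on $U$ with locality $N$.

Our key result is that $L$ is Koszul.
Its $n$-th homology is given by the $N$-th power of the ideal of the big diagonal in $(\bC^2)^n$
(Theorem \ref{thm:Koszul}).
The resulting denominator identity, restricted from $GL_2$ to $SL_2$, is the Mari\~no-Vafa formula at $\tau = N$
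(Theorem \ref{thm:Character}).
The partition $\mu$ becomes a conjugacy class of $S_n$,
the framing becomes the order of locality,
and the genus expansion becomes the Taylor expansion of a character of $SL_2$ at the identity.
The integrals in genus $0$ then give
$$\dim W(n) = \big(N(N+1)\big)^{n-1} n^{n-3},$$
and, for $\dim U = r$,
\begin{equation} \label{eqn:Witt}
\dim W_n(U) = \frac{r}{n^3} \sum_{m \mid n} \mob(n/m) \binom{Km-1}{m-1}.
\end{equation}
Here $\mob$ is the M\"obius function and
$$K = \begin{cases} N(N+1)r + N + 1, & N \text{ even}, \\ N(N+1)r - N, & N \text{ odd}. \end{cases}$$
This is the two dimensional counterpart of Witt's formula $\frac{1}{n}\sum_{m \mid n} \mob(n/m) r^m$ for free Lie algebras.
We also find the exact top degree of $W(n)$,
and we express all Hurwitz numbers $H_{g,\mu}$ as limits of traces on $W(n)$.

The corresponding theory on a line is known, and it is our model.
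Roitman \cite{Roi1, Roi2} determined the free conformal and vertex algebras with a given locality function.
Dotsenko, Feigin and Reineke \cite{DFR} and Dotsenko and Mozgovoy \cite{Dot-Moz}
related them to the Donaldson-Thomas invariants of symmetric quivers,
and the Koszul property on the line was proved in \cite{DFKR}.
Conformal algebras in several variables are treated in \cite{BDK}.
We know of no earlier formula for the size of the free ones.
That open string amplitudes should be characters of $S_n \times SU(2)$ is an idea of
Labastida, Mari\~no and Vafa \cite{LMV}.
The integrality of the series that occur below is known \cite{Mel, Luo-Zhu},
and sums of Mari\~no-Vafa type were related to indices on Hilbert schemes in \cite{Li-Liu-Zho}.

Our proofs combine the Mari\~no-Vafa formula with Haiman's theorems \cite{Hai1, Hai2},
and we do not give new proofs of either.
The link is that the Chevalley-Eilenberg complex of $L$ consists of Cohen-Macaulay modules on the diagonals of $(\bC^2)^n$,
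and Haiman's theorem provides exactly the depth needed to make it exact.
We treat only constant locality.
In contrast with the case of the line,
the Koszul property fails for general locality functions (Remark \ref{rem:Fail}).

\section{Preliminaries}

In this section we fix notation and state the results from commutative algebra that we use.

\subsection{Partitions and characters}

We follow \cite{Mac}.
A partition $\mu$ has size $|\mu|$, length $l(\mu)$ and transpose $\mu'$.
We write $\sigma_{\mu}$ for a permutation of cycle type $\mu$,
and $z_{\mu} = |\Aut(\mu)| \prod_i \mu_i$.
The notation $d \mid \mu$ means that $d$ divides every part of $\mu$.
A square $s$ of a partition $\nu$ has arm length $a = a(s)$, leg length $b = b(s)$ and hook length $h(s) = a+b+1$.
One has
$$n(\nu) = \sum_{s \in \nu} b(s), \qquad n(\nu') = \sum_{s \in \nu} a(s), \qquad
\kappa_{\nu} = 2n(\nu') - 2n(\nu).$$

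For a bigraded $S_n$-module $M = \bigoplus M_{ij}$ with finite dimensional pieces, set
$$\ch M = \sum_{i,j} q^i t^j \sum_{|\mu| = n} \tr(\sigma_{\mu} | M_{ij}) \frac{p_{\mu}}{z_{\mu}}.$$
Tensoring with the sign representation replaces $p_k$ by $(-1)^{k-1}p_k$.
We denote by $\Psi_d$ the substitution $p_k \mapsto p_{dk}$, $q \mapsto q^d$, $t \mapsto t^d$.

Let $\tilde{H}_{\nu}(q,t)$ be the modified Macdonald polynomial \cite{Hai3}.
Its coefficients are polynomials in $q, t$ of total degree at most $n(\nu) + n(\nu')$.
By \cite[Proposition 3.5.10]{Hai3},
\begin{equation} \label{eqn:Special}
\tilde{H}_{\nu}(q, q^{-1}) = q^{-n(\nu)} \prod_{s \in \nu} (1 - q^{h(s)}) \cdot s_{\nu}\big|_{p_k \mapsto p_k/(1-q^k)}.
\end{equation}

\subsection{The ideal of the big diagonal}

For a nonempty finite set $S$ let
$$R_S = A^{\otimes S} = \bC[x_i, y_i : i \in S], \qquad
I_{ij} = (x_i - x_j, y_i - y_j), \qquad J_S = \bigcap_{i \neq j} I_{ij}.$$
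When $S = \{1, \dots, n\}$ we write $n$ for $S$.
All modules are bigraded by the degrees in $x$ and in $y$.
Let $\bar{R}_S$ be the subring generated by the differences $x_i - x_j$ and $y_i - y_j$.
Then
$$R_S = A \otimes \bar{R}_S,$$
where $A$ now stands for the polynomials in the center of mass.
The ideals above are extended from ideals $\bar{I}_{ij}$ and $\bar{J}_S$ of $\bar{R}_S$.
We denote by $\fm$ the graded maximal ideal of $\bar{R}_S$.

\begin{theorem}[Haiman] \label{thm:Haiman}
One has $J_n^N = \bigcap_{i<j} I_{ij}^N$, and this is a free module over $\bC[y_1, \dots, y_n]$.
Furthermore,
\begin{equation} \label{eqn:Haiman}
\ch (J_n^N \otimes \sgn^N) = \sum_{|\nu| = n}
\frac{(q^{n(\nu')} t^{n(\nu)})^N \tilde{H}_{\nu}(q,t)}
{\prod_{s \in \nu} (1 - q^{a+1}t^{-b})(1 - q^{-a}t^{b+1})}.
\end{equation}
\end{theorem}

The first sentence is \cite[Proposition 3.8.1 and Corollary 3.8.3]{Hai1}.
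We recall how (\ref{eqn:Haiman}) is read off from \cite{Hai1, Hai2}.
The isospectral Hilbert scheme is the blowup of $J_n$,
and the Procesi bundle $P$ on the Hilbert scheme is the direct image of its structure sheaf.
Hence $H^0(P \otimes {\mathcal O}(N)) \otimes \sgn^N$ lies between $J_n^N$ and $\bigcap I_{ij}^N$, and so equals $J_n^N$.
The higher cohomology vanishes by \cite[Theorem 2.1]{Hai2},
because ${\mathcal O}(N)$ is a summand of a tensor power of the tautological bundle.
The right-hand side of (\ref{eqn:Haiman}) is the fixed point formula for the Euler characteristic \cite[\S 3]{Hai2}.

By the freeness, $y_1 - y_n, \dots, y_{n-1} - y_n$ is a regular sequence on $J_n^N = A \otimes \bar{J}_n^N$.
Therefore
\begin{equation} \label{eqn:Depth}
\depth_{\fm} \bar{J}_n^N \geq n-1.
\end{equation}

\subsection{The acyclicity lemma}

The following is due to Peskine and Szpiro \cite{Pes-Szp}.

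\begin{lemma} \label{lm:Acyclic}
Let $0 \to M_s \to \cdots \to M_0$ be a complex of finitely generated modules over a Noetherian local ring.
Suppose that for each $i \geq 1$ the module $M_i$ has depth at least $i$,
and the homology at $M_i$ has finite length.
Then the complex is exact at $M_i$ for all $i \geq 1$.
\end{lemma}

\section{The Lie Algebra of Local Fields and Its Homology}

In this section $N \geq 1$ is fixed, and $L$ is defined by (\ref{eqn:Locality}).
We allow $U$ to be a superspace, with the usual rule of signs.
The number of generators in a bracket is called its weight.

\subsection{The multilinear parts}

Let $\Lie(S)$ be the multilinear part of the free Lie algebra on symbols $e_i$, $i \in S$.
Let $\Lie_{ij}(S)$ be the multilinear part of the ideal generated by $[e_i, e_j]$.
The weight $n$ part of the free Lie algebra on $U \otimes A$ is $(R_n \otimes \Lie(n)) \otimes_{S_n} U^{\otimes n}$.
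The ideal of relations is spanned by the iterated brackets of the elements (\ref{eqn:Locality}) with generators.
Hence $L_n = L(n) \otimes_{S_n} U^{\otimes n}$, where
\begin{equation} \label{eqn:W}
L(S) = A \otimes W(S), \qquad
W(S) = \frac{\bar{R}_S \otimes \Lie(S)}{\sum_{i \neq j} \bar{I}_{ij}^N \otimes \Lie_{ij}(S)}.
\end{equation}
In particular $L(S)$ is a finitely generated $R_S$-module.
For disjoint $B$ and $B'$ the bracket $L(B) \otimes L(B') \to L(B \cup B')$ is $R_{B \cup B'}$-linear.

The next lemma is a form of Dong's lemma.

\begin{lemma} \label{lm:Dong}
The module $L(S)$ is supported on the small diagonal of $(\bC^2)^S$.
Equivalently, $W(S)$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $z = (z_i)$ be a point off the small diagonal.
Split $S$ into nonempty sets $S'$ and $S''$ so that $z_i \neq z_j$ for $i \in S'$ and $j \in S''$.
For such pairs $I_{ij}$ is the unit ideal at $z$.
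So it suffices to show that the corresponding spaces $\Lie_{ij}(S)$ span $\Lie(S)$.
The quotient of the free Lie algebra by these brackets $[e_i, e_j]$ is
the direct product of the free Lie algebras on $S'$ and on $S''$.
Its multilinear part is zero.
\end{proof}

\subsection{The free conformal algebra}

Let $D = \bC[\partial_1, \partial_2]$.
A Lie conformal algebra in dimension two is a $D$-module $E$ with a bracket $[v_{\xi} w] \in E[\xi]$.
The axioms are the usual ones, with $\xi$ and $\partial$ read as vectors with two components.
Equivalently, $E$ is a Lie pseudoalgebra over $D$ \cite{BDK}.
Thus each $\ell \in \Lie(n)$ defines an operation
$$\ell(v_1, \dots, v_n) \in E[\xi_1, \dots, \xi_n]/(\partial + \xi_1 + \dots + \xi_n),$$
compatibly with permutations and substitution.
We say that a map $U \to E$ has locality $N$ if $[u_{\xi} v]$ has total degree less than $N$ in $\xi$ for all $u, v \in U$.
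The following proposition interprets $W_n(U)$. It is not needed for the later proofs.

\begin{proposition} \label{prop:Free}
The module $F = \bigoplus_{n \geq 1} D \otimes W_n(U)$ is the free Lie conformal algebra in dimension two
generated by $U$ with locality $N$.
\end{proposition}

\begin{proof}
Embed $F$ in $L[[\xi]]$ by sending $w \in W_n(U)$ to $w(\xi) = e^{\xi \cdot z} \otimes w$,
where $z$ is the center of mass, and letting $\partial$ act as $-\xi$.
If two sets of $m$ and $n$ points have centers of mass $z'$ and $z''$, and their union has center of mass $z$, then
$$\xi \cdot z' + \eta \cdot z'' = (\xi + \eta) \cdot z + \frac{n\xi - m\eta}{m+n} \cdot (z' - z'').$$
The components of $z' - z''$ act nilpotently on $W(m+n)$ by Lemma \ref{lm:Dong}.
So the formula $[v(\xi), w(\eta)] = [v_{\xi} w](\xi + \eta)$ defines an element $[v_{\xi} w]$ of $F[\xi]$.
The axioms follow from those of $L$, and $U \to F$ has locality $N$.

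Now let $U \to E$ have locality $N$.
The substitution $\xi_i \mapsto \xi_i - \partial/n$ identifies $\ell(u_1, \dots, u_n)$ with
an $E$-valued polynomial on the space $\sum \xi_i = 0$.
The ring $\bar{R}_n$ acts on such polynomials by differential operators,
with $(x_i - x_j, y_i - y_j)$ acting as $\partial/\partial \xi_i - \partial/\partial \xi_j$.
Send $f \otimes \ell \otimes u_1 \otimes \dots \otimes u_n$ to the value of $f \cdot \ell(u_1, \dots, u_n)$ at $0$.
If $\ell \in \Lie_{ij}(n)$, then $\bar{I}_{ij}^N$ kills $\ell(u_1, \dots, u_n)$ by locality.
We therefore get a $D$-linear map $F \to E$.
For $E = F$ it is the identity, so $F$ is spanned over $D$ by the coefficients of iterated brackets of generators.
The bracket of a coefficient of $\ell$ with a coefficient of $\ell'$ is extracted from the operation $[\ell, \ell']$
by a rule that does not depend on the algebra.
Hence $F \to E$ is a homomorphism, and it is the only one extending $U \to E$.
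\end{proof}

\subsection{The Koszul property}

\begin{theorem} \label{thm:Koszul}
The homology $H_n(L, \bC)$ is concentrated in weight $n$, and
$$H_n(L, \bC) = (J_n^N \otimes \sgn) \otimes_{S_n} U^{\otimes n}.$$
\end{theorem}

\begin{proof}
The weight $n$ part of the Chevalley-Eilenberg complex is $C(n) \otimes_{S_n} U^{\otimes n}$, where
$$C_k(S) = \bigoplus_{\{B_1, \dots, B_k\}} L(B_1) \otimes \cdots \otimes L(B_k).$$
The sum is over the partitions of the set $S$ into $k$ nonempty blocks,
and reordering the blocks introduces the sign of the permutation.
This is a complex of finitely generated $R_S$-modules.
Let $n = |S|$.
Up to signs, the differential $C_n(S) \to C_{n-1}(S)$ is the natural map
$R_S \to \bigoplus_{i<j} R_S/I_{ij}^N$.
By Theorem \ref{thm:Haiman} its kernel is $J_S^N \otimes \sgn$.
It remains to prove
\begin{equation} \label{eqn:Vanishing}
H_k(C(S)) = 0 \qquad \text{for } k < n.
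\end{equation}

The generators of $L$ have weight $1$ and its relations have weight $2$.
So $H_1(L)$ is concentrated in weight $1$, and by Hopf's formula $H_2(L)$ is concentrated in weight $2$.
Taking $U = \bC^S$ and passing to multilinear parts, we get (\ref{eqn:Vanishing}) for $k = 1, 2$.
This settles $n \leq 3$, and we continue by induction on $n$.

Let $z$, $S'$ and $S''$ be as in the proof of Lemma \ref{lm:Dong}.
By that lemma, a summand of $C(S)$ vanishes at $z$ if one of its blocks meets both $S'$ and $S''$.
Hence there is an isomorphism of localized complexes
$$C(S)_z \cong \big(C(S') \otimes_{\bC} C(S'')\big)_z.$$
By induction and the K\"unneth formula, the right-hand side has homology only in degree $n$.
Thus $H_k(C(S))$ is supported on the small diagonal for $k < n$.

Each $C_k(S)$ is the quotient of a free module by relations with coefficients in $\bar{R}_S$,
and the differentials are induced by constant matrices.
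So $C(S) = A \otimes \bar{C}$ for a complex $\bar{C}$ of $\bar{R}_S$-modules,
and $H_k(\bar{C})$ has finite length and is supported at $\fm$ for $k < n$.
The summand of $\bar{C}_k$ with blocks $B_1, \dots, B_k$ is
$$Q \otimes W(B_1) \otimes \cdots \otimes W(B_k),$$
where $Q \subset \bar{R}_S$ is the polynomial ring in the $2k-2$ independent differences of coordinates
of the centers of mass of the blocks.
This summand is free of finite rank over $Q$.
Hence $\bar{C}_k$ is Cohen-Macaulay of dimension $2k-2$.

Now localize at $\fm$ the complex
$$0 \to \bar{J}_S^N \to \bar{C}_n \to \cdots \to \bar{C}_3 \to \bar{C}_2.$$
Put $M_i = \bar{C}_{i+2}$ for $0 \leq i \leq n-2$, and $M_{n-1} = \bar{J}_S^N$.
Then $\depth M_i = 2i+2$ for $i \leq n-2$, and $\depth M_{n-1} \geq n-1$ by (\ref{eqn:Depth}).
The complex is exact at $M_{n-1}$ and $M_{n-2}$, and its homology at the other $M_i$ with $i \geq 1$ has finite length.
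Lemma \ref{lm:Acyclic} gives (\ref{eqn:Vanishing}) for $3 \leq k < n$.
\end{proof}

The proof also determines all the local cohomology modules of the powers of the ideal of the big diagonal.

\begin{corollary}
For $1 \leq k \leq n$ one has
$H^{n+k-2}_{\fm}(\bar{J}_n^N) \otimes \sgn \cong H^{2k-2}_{\fm}(\bar{C}_k)$,
and the other local cohomology modules vanish.
In particular
$$W(n) \cong H^{n-1}_{\fm}(\bar{J}_n^N) \otimes \sgn.$$
\end{corollary}

\begin{proof}
The complex $\bar{C}$ is a right resolution of $\bar{J}_n^N \otimes \sgn$.
In the associated spectral sequence, $E_1^{i,j} = H^j_{\fm}(\bar{C}_{n-i})$ vanishes unless $2i + j = 2n-2$.
The differential $d_r$ increases $2i+j$ by $r+1$, so it is zero for all $r \geq 1$.
\end{proof}

\begin{remark} \label{rem:Fail}
The Koszul property can fail if the order of locality depends on the pair of generators.
Place four generators at the vertices of a square.
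Let adjacent ones be local of order $1$, and let opposite ones commute.
In the multilinear complex, $\bar{C}_4$ is a polynomial ring in six variables,
$\bar{C}_3$ is a sum of four polynomial rings in four variables,
and $\bar{C}_2$ is a sum of six polynomial rings in two variables.
In degree $2$ their dimensions are $21$, $40$ and $18$.
Since $21 + 18 < 40$, the complex is not exact at $\bar{C}_3$.
\end{remark}

\section{Mari\~no-Vafa Formula as a Denominator Identity}

In this section we compute the character of $W(n)$ and derive some consequences.

\subsection{Mari\~no-Vafa formula}

For $l(\mu) \geq 3$ one has
\begin{equation} \label{eqn:Genus0}
I_{0,\mu}(\tau) = |\mu|^{l(\mu)-3},
\end{equation}
and this is taken as the definition for $l(\mu) \leq 2$.
Writing $l = l(\mu)$, set
$$\cC(\lambda; \tau; p) = -\sum_{|\mu| \geq 1} \frac{\sqrt{-1}^{|\mu|+l} p_{\mu}}{|\Aut(\mu)|}
\big(\tau(\tau+1)\big)^{l-1} \prod_{i=1}^{l} \binom{(\tau+1)\mu_i - 1}{\mu_i - 1}
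\sum_{g \geq 0} \lambda^{2g-2+l} I_{g,\mu}(\tau).$$
The theorem of \cite{LLZ, Oko-Pan}, with the hook length expression of \cite{Zho}, states that
\begin{equation} \label{eqn:MV}
\exp \cC(\lambda; \tau; p) = \sum_{\nu}
\frac{e^{\sqrt{-1}(\tau + \frac{1}{2})\kappa_{\nu}\lambda/2}}{\prod_{s \in \nu} 2\sin(h(s)\lambda/2)} \, s_{\nu}(p).
\end{equation}

\subsection{The character formula}

Let $\mathsf{h} = \deg_x - \deg_y$ be the standard Cartan element of ${\mathfrak{sl}}_2$.
For $|\mu| = n$ define
$$\chi_{\mu}(\lambda) = \tr\big(\sigma_{\mu} e^{\sqrt{-1}\lambda \mathsf{h}} \,\big|\, W(n)\big).$$
On the side of Hodge integrals put
\begin{align*}
c_k & = (-1)^{N(k-1)} \binom{(N+1)k-1}{k-1}, \\
G_{\mu}(\lambda) & = \big(N(N+1)\big)^{l(\mu)-1}
\prod_{i=1}^{l(\mu)} \frac{c_{\mu_i} \cdot \mu_i\lambda/2}{\sin(\mu_i\lambda/2)}
\cdot \sum_{g \geq 0} \lambda^{2g-2} I_{g,\mu}(N).
\end{align*}

\begin{theorem} \label{thm:Character}
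The characters of the $S_n \times GL_2$-modules $W(n)$ are determined by (\ref{eqn:Haiman}) and the denominator identity
\begin{equation} \label{eqn:Denominator}
\exp\Big(-\sum_{d, n \geq 1} \frac{\Psi_d(\ch W(n))}{d(1-q^d)(1-t^d)}\Big)
= 1 + \sum_{n \geq 1} (-1)^n \ch(J_n^N \otimes \sgn).
\end{equation}
At $q = t^{-1} = e^{\sqrt{-1}\lambda}$ the right-hand side is that of (\ref{eqn:MV}),
with $\tau = N$ and with $p_k$ replaced by
$$P_k = -\frac{(-1)^{N(k-1)} \sqrt{-1}^{\,1-k}}{2\sin(k\lambda/2)} \, p_k.$$
Consequently, for every nonempty partition $\mu$,
\begin{equation} \label{eqn:Main}
G_{\mu}(\lambda) = \sum_{d \mid \mu} d^{\,l(\mu)-1} \frac{\chi_{\mu/d}(d\lambda)}{4\sin^2(d\lambda/2)}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eqn:W}) we have $\ch L(n) = \ch W(n)/((1-q)(1-t))$.
So the left-hand side of (\ref{eqn:Denominator}) is the alternating sum of the characters of the exterior powers of $L$.
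By Theorem \ref{thm:Koszul} the right-hand side is the alternating sum of the characters of its homology.
This proves (\ref{eqn:Denominator}).

The coefficient of each $p_{\mu}$ on either side is a rational function of $q$ and $t$ with no pole along $qt = 1$.
So we may put $t = q^{-1}$.
By (\ref{eqn:Special}), the term of (\ref{eqn:Haiman}) indexed by $\nu$ becomes
$$\frac{q^{N\kappa_{\nu}/2 - n(\nu)}}{\prod_{s \in \nu} (1 - q^{-h(s)})} \cdot s_{\nu}\big|_{p_k \mapsto p_k/(1-q^k)}.$$
Now $\frac{1}{2}\sum_s h(s) - n(\nu) = \frac{1}{4}\kappa_{\nu} + \frac{1}{2}|\nu|$.
So for $q = e^{\sqrt{-1}\lambda}$ this is the term of (\ref{eqn:MV}) indexed by $\nu$,
with $\tau = N$ and with $p_k$ replaced by
$$\frac{\sqrt{-1}^{\,-k} q^{k/2}}{1-q^k} \, p_k = \frac{\sqrt{-1}^{\,1-k}}{2\sin(k\lambda/2)} \, p_k.$$
Passing from $\ch(J_n^N \otimes \sgn^N)$ to $(-1)^n \ch(J_n^N \otimes \sgn)$ multiplies $p_k$ by $-(-1)^{N(k-1)}$.
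This proves the second assertion.

By (\ref{eqn:MV}), the right-hand side of (\ref{eqn:Denominator}) is therefore $\exp \cC(\lambda; N; P)$.
From the definitions,
$$-\cC(\lambda; N; P) = \sum_{\mu} G_{\mu}(\lambda) \frac{p_{\mu}}{z_{\mu}}.$$
On the left-hand side of (\ref{eqn:Denominator}) we use
$$(1-q^d)(1-q^{-d}) = 4\sin^2(d\lambda/2), \qquad
\Psi_d\Big(\frac{p_{\nu}}{z_{\nu}}\Big) = d^{\,l(\nu)} \frac{p_{d\nu}}{z_{d\nu}}.$$
Taking logarithms and comparing the coefficients of $p_{\mu}/z_{\mu}$ gives (\ref{eqn:Main}).
\end{proof}

By M\"obius inversion, (\ref{eqn:Main}) is equivalent to
\begin{equation} \label{eqn:Inverse}
\chi_{\mu}(\lambda) = 4\sin^2(\lambda/2) \sum_{d \mid \mu} \mob(d) \, d^{\,l(\mu)-1} G_{\mu/d}(d\lambda).
\end{equation}
Since $I_{g,\mu}(\tau)$ is a polynomial in $\tau$,
the modules $W(n)$ for $N = 1, 2, \dots$ determine it for all $\tau$.

\subsection{The Witt formula}

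\begin{theorem} \label{thm:Witt}
For a partition $\mu$ of $n$ with $l$ parts,
\begin{equation} \label{eqn:Trace}
\tr(\sigma_{\mu} | W(n)) = \big(N(N+1)\big)^{l-1} n^{l-3} \sum_{d \mid \mu} \mob(d) \prod_{i=1}^l c_{\mu_i/d}.
\end{equation}
If $U$ is an even vector space of dimension $r$, then $\dim W_n(U)$ is given by (\ref{eqn:Witt}).
\end{theorem}

\begin{proof}
By (\ref{eqn:Genus0}), the leading term of $G_{\mu/d}(d\lambda)$ is
$$(d\lambda)^{-2} \big(N(N+1)\big)^{l-1} (n/d)^{l-3} \prod_i c_{\mu_i/d}.$$
So (\ref{eqn:Trace}) is the constant term of (\ref{eqn:Inverse}).

The dimension of $W_n(U)$ is $\sum_{\mu} \tr(\sigma_{\mu} | W(n)) \, r^{l(\mu)}/z_{\mu}$.
Insert (\ref{eqn:Trace}) and write $\mu = d\nu$, so that $z_{\mu} = d^{\,l(\nu)} z_{\nu}$.
We get
\begin{equation} \label{eqn:Sum}
\dim W_n(U) = \frac{1}{N(N+1)n^3} \sum_{dm = n} \mob(d)
\sum_{|\nu| = m} \frac{\big(N(N+1)mr\big)^{l(\nu)}}{z_{\nu}} \prod_i c_{\nu_i}.
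\end{equation}
Let $B(z)$ be the power series with $B = 1 + zB^{N+1}$.
Lagrange inversion gives
$$\log B = \sum_{k \geq 1} \binom{(N+1)k-1}{k-1} \frac{z^k}{k}, \qquad
[z^m] B^{e} = \frac{e}{m} \binom{e + (N+1)m - 1}{m-1}.$$
Take $e = (-1)^N N(N+1)mr$.
Then the inner sum in (\ref{eqn:Sum}) is
$$(-1)^{Nm} [z^m] B^e = N(N+1) \, r \, (-1)^{N(m-1)} \binom{e + (N+1)m - 1}{m-1}.$$
For even $N$ we have $e + (N+1)m = Km$.
For odd $N$ we have $e + (N+1)m = (1-K)m$, and
$$(-1)^{m-1} \binom{(1-K)m-1}{m-1} = \binom{Km-1}{m-1}.$$
In both cases (\ref{eqn:Sum}) becomes (\ref{eqn:Witt}).
\end{proof}

\begin{remark}
For a prime $n = p$, Witt's formula explains Fermat's little theorem.
In the same way (\ref{eqn:Witt}) exhibits $r\big(\binom{Kp-1}{p-1} - 1\big)/p^3$,
a quotient of the kind familiar from the congruences of Wolstenholme and Ljunggren, as a dimension.
\end{remark}

\subsection{The top degree}

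The next result is the sharp form of Lemma \ref{lm:Dong}.
By Proposition \ref{prop:Free}, it bounds the degree of a bracket of $n$ generators,
as a polynomial on $\sum \xi_i = 0$,
in every Lie conformal algebra in dimension two with locality $N$.

\begin{theorem} \label{thm:Degree}
The largest total degree in which $W(n)$ is nonzero is $N\binom{n}{2} - n + 1$.
\end{theorem}

\begin{proof}
Let $w_n(q,t)$ and $j_n(q,t)$ be the Hilbert series of $W(n)$ and $J_n^N$.
Put $p_k = 0$ for $k > 1$ in (\ref{eqn:Denominator}) and take logarithms.
This gives
\begin{equation} \label{eqn:Cumulant}
\frac{w_n}{(1-q)(1-t)} = \sum_{\{B_1, \dots, B_k\}} (-1)^{n-k} (k-1)! \, j_{|B_1|} \cdots j_{|B_k|},
\end{equation}
where the sum is over the partitions of $\{1, \dots, n\}$.
The degree of a rational function will mean the total degree of its numerator minus that of its denominator.

Consider the term of (\ref{eqn:Haiman}) indexed by $\nu$.
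Its numerator has degree at most $(N+1)\sum_s (a+b)$.
A square contributes $|a-b| + 1 + \delta_{ab}$ to the degree of its denominator.
So the term has degree at most
$$N \sum_{s \in \nu} (a+b) + \sum_{s \in \nu} \big(2\min(a,b) - \delta_{ab}\big) - n.$$
One has $2\min(a,b) - \delta_{ab} \leq ab$ for all integers $a, b \geq 0$.
The inequality is strict at a corner of $\nu$, where $a = b = 0$.
Next, $\sum_s (a + b + ab) \leq \binom{n}{2}$.
Indeed, the three sums count the pairs of squares in one row,
the pairs in one column,
and the pairs in which one square is strictly northeast of the other.
Since $N \geq 1$, it follows that $\deg j_n \leq N\binom{n}{2} - n - 1$.
Every product in (\ref{eqn:Cumulant}) then satisfies the same bound, so $\deg w_n \leq N\binom{n}{2} - n + 1$.

For the reverse inequality put $t = 0$.
The ideal $J_n^N \cap \bC[x_1, \dots, x_n]$ is generated by $\prod_{i<j}(x_i - x_j)^N$.
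Hence $j_n(q,0) = q^{N\binom{n}{2}}/(1-q)^n$.
In (\ref{eqn:Cumulant}) the term with one block now has strictly larger degree than the others.
So $w_n(q,0)$ has degree $N\binom{n}{2} - n + 1$.
\end{proof}

\subsection{Low degree examples}

Let $V$ be the span of $x$ and $y$.
Directly from (\ref{eqn:W}) one has $W(2) = \bigoplus_{k < N} \Sym^k V \otimes \sgn^{k+1}$.
Hence
$$\chi_{(1,1)}(\lambda) = \sum_{k=1}^{N} \frac{\sin k\lambda}{\sin \lambda}
= \frac{\sin(N\lambda/2) \sin((N+1)\lambda/2)}{\sin(\lambda/2) \sin \lambda}.$$

Next let $N = 1$ and $n = 3$.
The part of $W(3)$ of degree $0$ is the two dimensional representation $\Lie(3)$.
In degree $1$ we impose the relations $(x_i - x_j)[[e_i, e_j], e_k] = 0$ and their analogues for $y$,
which leave $V \otimes \sgn$.
By Theorem \ref{thm:Degree} there is nothing more.
The traces at $(1^3)$, $(2,1)$ and $(3)$ are $4$, $-2$ and $1$, as in (\ref{eqn:Trace}).
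Since $\chi_{(1^3)} = 2 + 2\cos\lambda$, formula (\ref{eqn:Main}) gives
$$\sum_{g \geq 0} \lambda^{2g} I_{g,(1^3)}(1) = \cos^2(\lambda/2) \frac{\sin(\lambda/2)}{\lambda/2}
= 1 - \frac{7}{24}\lambda^2 + \cdots.$$
This agrees with the direct evaluation
$$I_{1,(1^3)}(1) = \int_{\Mbar_{1,3}} \frac{-2 + 3\lambda_1}{\prod_{i=1}^3 (1-\psi_i)}
= -2 \cdot \frac{17}{24} + 3 \cdot \frac{9}{24} = -\frac{7}{24}.$$

The numbers (\ref{eqn:Witt}) begin with $2, 1, 2, 5, 16$ for two generators of locality $1$,
and with $1, 2, 12, 102$ for one generator of locality $2$.

\section{Related Results for Hurwitz Numbers}

In this section we let $N$ tend to infinity, and we write $W_N(n)$ for $W(n)$.
Let $\mu$ be a partition of $n$ with $l$ parts.
Denote by $H_{g,\mu}$ the weighted number of connected covers of the sphere of genus $g$
with ramification $\mu$ over one point and simple ramification over
$$\beta = 2g - 2 + n + l$$
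other fixed points.
The ELSV formula \cite{ELSV} reads
\begin{equation} \label{eqn:ELSV}
\frac{H_{g,\mu}}{\beta!} = \frac{1}{|\Aut(\mu)|} \prod_{i=1}^l \frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\Mbar_{g,l}} \frac{\Lambda_g^{\vee}(1)}{\prod_{i=1}^l (1 - \mu_i\psi_i)}.
\end{equation}

\begin{theorem}
For all $g$ and $\mu$,
$$|\Aut(\mu)| \, \frac{H_{g,\mu}}{\beta!}
= \lim_{N \to \infty} \frac{(-1)^{N(n-l)}}{N^{\beta}}
\tr\Big(\sigma_{\mu} \frac{\mathsf{h}^{2g}}{(2g)!} \,\Big|\, W_N(n)\Big).$$
\end{theorem}

\begin{proof}
The trace is $(-1)^g$ times the coefficient of $\lambda^{2g}$ in (\ref{eqn:Inverse}).
The integral $I_{g',\mu}(N)$ is a polynomial in $N$ of degree at most $2g'$.
Its coefficient of $N^{2g'}$ is $(-1)^{g'}$ times the integral in (\ref{eqn:ELSV}) for genus $g'$.
Also, $|c_k|$ is a polynomial in $N$ with leading term $N^{k-1}k^k/k!$.
So the contribution of a divisor $d$ and a genus $g' \leq g$ is
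$O(N^{2g' - 2 + n/d + l})$.
Only $d = 1$, $g' = g$ survives the division by $N^{\beta}$,
and (\ref{eqn:ELSV}) identifies the limit.
\end{proof}

Thus the number of simple branch points is the order of growth of a trace in the order of locality.

\begin{remark}
Let $\cS(\lambda) = \sinh(\lambda/2)/(\lambda/2)$.
At the end of \cite{Zho} it is conjectured that the generating series in $\lambda^{2g}$ of the integrals in (\ref{eqn:ELSV})
is a polynomial in the functions $\cS(k\lambda)$.
This has an elementary proof, independent of the results above.
Put $m = n + l - 2$ and $\Phi = \sum_g H_{g,\mu}\lambda^{\beta}/\beta!$,
so that the series in question is a constant multiple of $\Phi/\lambda^m$.
If $m = 0$ then $\Phi = 1$.
Otherwise, by the Burnside formula $\Phi$ is a Laurent polynomial in $e^{\lambda}$.
It has the parity of $m$ and vanishes to order at least $m$ at $\lambda = 0$.
Hence $\Phi/\sinh^{m-1}(\lambda/2)$ is a Laurent polynomial in $e^{\lambda/2}$ that is odd in $\lambda$.
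It follows that $\Phi/\lambda^m$ is $\cS(\lambda)^{m-1}$ times a linear combination of the $\cS(k\lambda)$.
\end{remark}

\end{document}
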